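# Global weak solutions of the zero Mach number system by a single Galerkin limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Giovangigli and Zatorska proved global existence of weak solutions, for large data, to a class of zero Mach number systems. Their construction uses an augmented system, quasilinear parabolic theory, a fixed point and four successive limits. We obtain the solution, its entropy inequality and the uniform estimates from one system of ordinary differential equations and one limit. We also correct a regularity claim in the original statement: for a viscosity that is only $C^1$, the $H^2$ bound holds for $\mu(\rho)$ and $\varphi(\rho)$, but can fail for $\rho$ itself.

## 1. Introduction

### Setting and theorem

Let $\Omega=\mathbb T^d$, $d\in\{2,3\}$, and $0<\kappa<1$. We study

$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \operatorname{div}u=-2\kappa\Delta\varphi(\rho),\\
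\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\pi=2\operatorname{div}(\mu(\rho)Du).
\end{gathered}\tag{1}
$$

Any bulk viscosity term is absorbed in $\pi$. Here $(\nabla z)_{ij}=\partial_jz_i$, and $Dz$, $Az$ are the symmetric and antisymmetric parts of $\nabla z$. As in [BGZ], fix $0<r<R$ and assume that on $[r,R]$

$$
\mu\in C^1,\qquad \mu>0,\qquad \nu(s):=s\mu'(s)-\left(1-\tfrac1d\right)\mu(s)>0,\qquad \varphi'(s)=\frac{\mu'(s)}s. \tag{2}
$$

We write $\mu,\mu',\nu,\varphi$ also for their values at $\rho$. The unknowns are $\rho$ and the divergence-free field $w$ defined by
$$u=w-2\kappa\nabla\varphi .$$

Let $H$ and $V$ be the spaces of divergence-free fields in $L^2$ and $H^1$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, $L^pX=L^p(0,T;X)$, $\int=\int_\Omega$ and $\iint=\int_0^T\!\int_\Omega$. For matrices $X,Y$ put
$$B(X,Y)=\mu\,X:Y+(\rho\mu'-\mu)\operatorname{tr}X\operatorname{tr}Y .$$
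By (2) this form is positive definite, since

$$
B(X,X)=\mu\left|X-\tfrac1d(\operatorname{tr}X)\mathrm{Id}\right|^2+\nu\,(\operatorname{tr}X)^2. \tag{3}
$$

The $\kappa$-entropy of [BGZ] is
$$E=\int\left(\tfrac12\rho|w|^2+2\kappa(1-\kappa)\rho|\nabla\varphi|^2\right).$$
Constants $c,C>0$ depend only on $\mu,r,R,\Omega$.

**Theorem.** *Assume (2). Let $\rho^0\in H^1$ with $r\le\rho^0\le R$, and let $w^0\in H$. There is a pair $(\rho,w)$ on $[0,\infty)\times\Omega$, with initial value $(\rho^0,w^0)$, such that the following hold for every $T>0$.*

**(a) Regularity.** *We have $r\le\rho\le R$ and*
$$\rho\in C([0,T];L^2)\cap L^\infty H^1,\qquad \mu(\rho),\varphi(\rho)\in L^2H^2,\qquad w\in C_{\rm weak}([0,T];H)\cap L^2V.$$

**(b) Equations.** *The mass equation $\partial_t\rho+\operatorname{div}(\rho u)=0$ holds in $L^{4/3}L^2$. For every smooth divergence-free field $\zeta$ with $\zeta(T)=0$,*
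$$
\iint\rho w\cdot(\partial_t\zeta+u\cdot\nabla\zeta)-2\iint\mu\big((1-\kappa)Du+\kappa Aw\big):\nabla\zeta=-\int\rho^0w^0\cdot\zeta(0). \tag{4}
$$
*For every smooth field $\zeta$ with $\zeta(T)=0$,*
$$
\begin{aligned}
&\iint\rho\nabla\varphi\cdot(\partial_t\zeta+u\cdot\nabla\zeta)+\iint\mu(\nabla u)^t:\nabla\zeta\\
&\qquad+\iint(\rho\mu'-\mu)\operatorname{div}u\,\operatorname{div}\zeta=-\int\rho^0\nabla\varphi(\rho^0)\cdot\zeta(0).
\end{aligned}\tag{5}
$$

**(c) Entropy inequality.** *For every $t\ge0$,*
$$E(t)+\int_0^t\!\!\int\big(2\kappa\mu|Aw|^2+2(1-\kappa)B(Du,Du)\big)\le E(0).$$

**(d) Estimates.** *Put $M_0=\|w^0\|^2+\kappa(1-\kappa)\|\nabla\rho^0\|^2$ and $M_1=\|w^0\|^2+\kappa\|\nabla\rho^0\|^2$. Then*
$$
\begin{gathered}
\kappa\|\nabla\rho\|_{L^2L^2}^2\le C,\qquad \|w\|_{L^\infty L^2}^2+\|\nabla w\|_{L^2L^2}^2\le CM_0,\\
\kappa\|\nabla\rho\|_{L^\infty L^2}^2+\kappa^2\|\nabla^2\mu\|_{L^2L^2}^2+\kappa^2\|\nabla^2\varphi\|_{L^2L^2}^2+\|\nabla u\|_{L^2L^2}^2\le CM_1,\\
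\kappa\|\partial_t\mu\|_{L^2L^{3/2}}^2\le C\big(1+(1+T)M_0\big)M_1.
\end{gathered}
$$

**(e) Second derivatives of $\rho$.** *If $\mu'\in H^1(r,R)$, for instance if $\mu\in C^2$, then also $\kappa^2\|\nabla^2\rho\|_{L^2L^2}^2\le CM_1$.*

Since $Aw+(\nabla u)^t=Du$, subtracting $2\kappa$ times (5) from (4) gives the weak form of the momentum equation in (1).

This is the main theorem of [BGZ] (Theorem 1 there), with better powers of $\kappa$ in some estimates and one necessary correction. In [BGZ], conclusion (e) is stated for every $\mu\in C^1$, and in that generality it is false. Section 5 gives the comparison and a counterexample.

### Previous work

Bresch, Essoufi and Sy [BES] obtained global weak solutions for large data when $\kappa=1$; see also Liao [L]. In that case $\nabla^2\varphi$ drops out of (4). Kacedan and Soga [KS] treat linear mass diffusion in bounded domains by time discretization, under a smallness condition on the coefficients.

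For $0<\kappa<1$ under (2), the only earlier proof I know is that of [BGZ], whose method is carried over to compressible flows in [BDZ]. It replaces $2\nabla\varphi$ by an independent unknown $v$, mollifies at two scales, and adds a fourth-order and a nonlinear viscosity. It solves the density equation by the theory of Ladyzhenskaya, Solonnikov and Ural'tseva, and couples it to two Galerkin systems by a fixed point. Four limits are then taken in turn, and a separate stability argument shows that $v=2\nabla\varphi$.

### What is new

The new contribution is a construction that replaces all of this by one Galerkin system and one limit. It rests on two observations.

1. In a suitable variable $\theta=\Theta(\rho)$, the density part of the entropy is a multiple of $\|\nabla\theta\|^2$. The corresponding test function $-\Delta\theta$ is admissible in a Fourier–Galerkin scheme. So the density can be discretized too, without losing the entropy.

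2. Discretization destroys the maximum principle, while (2) is known only on a bounded range of densities. We therefore switch off the coupling terms whenever $\|\theta(t)\|_\infty$ is too large. The switch does not depend on $x$, so it disturbs no integration by parts. The limit satisfies a maximum principle, which shows that in the limit the switch is always on.

Several ingredients are known. The entropy is from [BGZ], and Lemma 2 is a time-independent form of the Bresch–Desjardins identity [BD]. Lemma 1 is classical; compare [Bo]. Similar changes of variable occur in phase-field models [ADG], norm-dependent cut-offs in stochastic fluid equations [DGT], and the skew-symmetric form of inertia in numerical analysis [GQ]. No result from these papers is assumed.

Besides basic facts on Sobolev spaces, we use only the theorems of Peano and Arzelà–Ascoli and the following lemma.

**Aubin–Lions lemma** [S, Corollary 4]. *Let $X\subset Y\subset Z$ be Banach spaces, the first embedding compact, and let $\partial_tf_n$ be bounded in $L^pZ$ for some $p>1$. If $f_n$ is bounded in $L^2X$, it is relatively compact in $L^2Y$. If it is bounded in $L^\infty X$, it is relatively compact in $C([0,T];Y)$.*

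## 2. The variable $\theta$

Extend $\mu$ affinely, as a $C^1$ function, to an interval $[r_1,R_1]$ with $0<r_1<r$ and $R_1>R$. Take this interval close enough to $[r,R]$ that $\mu$ and $\nu$ stay positive, and extend $\varphi$ by (2). On this interval $\mu'\ge c$ and $B(X,X)\ge c|X|^2$.

Define $\Theta$ and $L>0$ by
$$\Theta'(s)=\mu'(s)/\sqrt s,\qquad \Theta([r,R])=[-L,L].$$
Fix $\ell>0$, once and for all, with $[-L-2\ell,L+2\ell]\subset\Theta([r_1,R_1])$, and put $J=[-L-\ell,L+\ell]$. Choose a smooth nondecreasing $\tau:\mathbb R\to[-L-2\ell,L+2\ell]$ that is the identity on $J$ and has compactly supported derivative. To any function $\theta$ we associate the density
$$\rho=\beta(\theta)\in[r_1,R_1],\qquad \beta=\Theta^{-1}\circ\tau .$$

The function $\beta$ is $C^1$ and Lipschitz. The derivatives of $\mu\circ\Theta^{-1}$ and $\varphi\circ\Theta^{-1}$ are $(\Theta^{-1})^{1/2}$ and $(\Theta^{-1})^{-1/2}$. Hence $\mu\circ\beta$ and $\varphi\circ\beta$ are $C^2$ with bounded derivatives, although $\mu$ is only $C^1$.

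If $\theta\in H^2$ takes values in $J$, the chain rule gives

$$
\nabla\mu=\sqrt\rho\,\nabla\theta,\qquad \nabla\varphi=\frac{\nabla\theta}{\sqrt\rho},\qquad \rho\mu'\Delta\varphi=\sqrt\rho\,\mu'\Delta\theta-\tfrac12|\nabla\theta|^2. \tag{6}
$$

For such $\theta$ and for $w\in V$, it follows that

$$
\Theta'(\rho)\operatorname{div}(\rho u)=u\cdot\nabla\theta+\sqrt\rho\,\mu'\operatorname{div}u=-2\kappa\mu'\Delta\theta-q, \tag{7}
$$

where
$$q=\kappa\rho^{-1/2}|\nabla\theta|^2-w\cdot\nabla\theta .$$
Thus the mass equation becomes $\partial_t\theta=2\kappa\mu'\Delta\theta+q$.

For $f\in H^2$ and $w\in V$, Fourier series give

$$
\|\nabla^2f\|=\|\Delta f\|,\qquad \|Dw\|^2=\|Aw\|^2=\tfrac12\|\nabla w\|^2,\qquad \int Dw:\nabla^2f=0. \tag{8}
$$

**Lemma 1.** *Let $f\in H^2(\Omega)$ take values in a compact interval $I$, and let $g\in H^2(I)$. Then*
$$\|\nabla f\|_4^2\le3|I|\,\|\Delta f\|,\qquad \|\nabla^2g(f)\|\le\big(\|g'\|_{L^\infty(I)}+3|I|^{1/2}\|g''\|_{L^2(I)}\big)\|\Delta f\|.$$

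*Proof.* By approximation we may take $f$ and $g$ smooth, since mollifying $f$ keeps its values in $I$. Let $k\ge0$ be continuous on $I$, and let $K$ be its primitive vanishing at the left endpoint. Then
$$\int k(f)|\nabla f|^4=-\int K(f)\operatorname{div}(|\nabla f|^2\nabla f)\le3\|k\|_{L^1(I)}\|\nabla f\|_4^2\,\|\Delta f\|.$$
Taking $k=1$ gives the first bound. Taking $k=(g'')^2$ then gives the second, because $\nabla^2g(f)=g'(f)\nabla^2f+g''(f)\nabla f\otimes\nabla f$. ∎

Apply this with $g=\mu\circ\beta$, with $g=\varphi\circ\beta$, and with the inverse of $\varphi\circ\beta|_J$, which is also $C^2$. For $\theta\in H^2$ with values in $J$ we get

$$
\|\nabla^2\mu\|+\|\nabla^2\varphi\|\le C\|\Delta\theta\|,\qquad \|\Delta\theta\|\le C\|\nabla^2\varphi\|. \tag{9}
$$

**Lemma 2.** *If $\theta$ is smooth with values in $J$, then for every vector field $z\in H^1$,*
$$\int\big(z\cdot\nabla\theta+\sqrt\rho\,\mu'\operatorname{div}z\big)\Delta\theta=\int B(Dz,\nabla^2\varphi).$$

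*Proof.* We may take $z$ smooth. By (6), $\nabla\mu\otimes\nabla\varphi=\nabla\theta\otimes\nabla\theta$. Integration by parts gives
$$
\begin{aligned}
\int(z\cdot\nabla\theta)\Delta\theta&=-\int\nabla\theta\otimes\nabla\theta:\nabla z+\tfrac12\int|\nabla\theta|^2\operatorname{div}z,\\
\int\mu\nabla^2\varphi:\nabla z&=-\int\nabla\theta\otimes\nabla\theta:\nabla z-\int\mu\nabla\varphi\cdot\nabla\operatorname{div}z\\
&=-\int\nabla\theta\otimes\nabla\theta:\nabla z+\int(|\nabla\theta|^2+\mu\Delta\varphi)\operatorname{div}z.
\end{aligned}
$$
So the left side of the claim equals
$$\int\mu\nabla^2\varphi:\nabla z+\int\big(\sqrt\rho\,\mu'\Delta\theta-\tfrac12|\nabla\theta|^2-\mu\Delta\varphi\big)\operatorname{div}z.$$
By (6), the bracket is $(\rho\mu'-\mu)\Delta\varphi$. ∎

## 3. The Galerkin system

Define the switch
$$\chi=\chi(\theta)=\min\big\{1,\ \ell^{-1}(L+\ell-\|\theta\|_\infty)_+\big\}.$$
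It is a number in $[0,1]$ that depends continuously on $\theta\in L^\infty$. It equals $1$ if $|\theta|\le L$. If $\chi>0$, then $\theta$ takes values in $J$, so (6), (7), (9) and Lemma 2 apply.

Let $X_n$ be the space of real trigonometric polynomials of degree at most $n$, let $P_n$ be the Fourier projection onto it, and let $V_n=X_n^d\cap H$. We seek $(\theta,w):[0,\infty)\to X_n\times V_n$ with initial value $(P_n\Theta(\rho^0),P_nw^0)$ such that

$$
\partial_t\theta=P_n\big(2\kappa\mu'\Delta\theta+\chi q\big) \tag{10}
$$

and, for all $\zeta\in V_n$,

$$
\int\partial_t(\rho w)\cdot\zeta=\frac12\int\Big[\partial_t\rho\,w\cdot\zeta+\rho(u\cdot\nabla\zeta)\cdot w-\rho(u\cdot\nabla w)\cdot\zeta\Big]-\int S:\nabla\zeta. \tag{11}
$$

Here $\rho=\beta(\theta)$, $u=w-2\kappa\nabla\varphi(\rho)$, and
$$S=2(1-\kappa)\mu\big(\chi Du+(1-\chi)Dw\big)+2\kappa\mu Aw .$$

Equation (10) expresses $\partial_t\theta$, and hence $\partial_t\rho=\beta'(\theta)\partial_t\theta$, as a continuous function of $(\theta,w)$. Since $\rho\ge r_1$, equation (11) then does the same for $\partial_tw$. Peano's theorem gives a $C^1$ solution on a maximal time interval.

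**The entropy.** Take $\zeta=w$ in (11). Since $\operatorname{tr}Dw=0$,

$$
\frac{d}{dt}\frac12\int\rho|w|^2+2\kappa\int\mu|Aw|^2+2(1-\kappa)\int\big[\chi B(Du,Dw)+(1-\chi)\mu|Dw|^2\big]=0. \tag{12}
$$

Write the bracket in (10) as $\chi(2\kappa\mu'\Delta\theta+q)+(1-\chi)2\kappa\mu'\Delta\theta$, and test with $-\Delta\theta\in X_n$. By (7) and Lemma 2 with $z=u$,

$$
\frac{d}{dt}\frac12\|\nabla\theta\|^2+2\kappa(1-\chi)\int\mu'|\Delta\theta|^2=\chi\int B(Du,\nabla^2\varphi). \tag{13}
$$

Put $E_n=\frac12\int\rho|w|^2+2\kappa(1-\kappa)\|\nabla\theta\|^2$. Add $4\kappa(1-\kappa)$ times (13) to (12), use $Du=Dw-2\kappa\nabla^2\varphi$, and drop the nonnegative term containing $|\Delta\theta|^2$:

$$
\frac{dE_n}{dt}+2\kappa\int\mu|Aw|^2+2(1-\kappa)\int\big[\chi B(Du,Du)+(1-\chi)\mu|Dw|^2\big]\le0. \tag{14}
$$

**Bounds.** By (8), $\|Du\|\ge\|Dw\|$, so the dissipation in (14) is at least $c\|\nabla w\|^2$, whatever the values of $\kappa$ and $\chi$. Since $E_n(0)\le CM_0$,

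$$
\|w\|_{L^\infty L^2}^2+\|\nabla w\|_{L^2L^2}^2\le CM_0. \tag{15}
$$

When $\chi>0$, Young's inequality and (9) give
$$\int B(Du,\nabla^2\varphi)=\int\mu Dw:\nabla^2\varphi-2\kappa\int B(\nabla^2\varphi,\nabla^2\varphi)\le\frac C\kappa\|\nabla w\|^2-c\kappa\|\Delta\theta\|^2.$$
So for every value of $\chi$, (13) yields $\frac d{dt}\|\nabla\theta\|^2+c\kappa\|\Delta\theta\|^2\le C\kappa^{-1}\|\nabla w\|^2$. With (15) and $M_0\le M_1$, this gives

$$
\kappa\|\nabla\theta\|_{L^\infty L^2}^2+\kappa^2\|\Delta\theta\|_{L^2L^2}^2\le CM_1. \tag{16}
$$

Finally, (10) gives $\|\partial_t\theta\|\le C(\|\Delta\theta\|+\|\nabla\theta\|_4^2+\|w\|_4^2)$. Apply $\|z\|_4^2\le C\|z\|^{1/2}\|z\|_{H^1}^{3/2}$ to $z=\nabla\theta$ and $z=w$. By (15) and (16),

$$
\|\partial_t\theta\|_{L^{4/3}L^2}\le C_{\kappa,T,M_1}. \tag{17}
$$

This also bounds $\|\theta(t)\|$. Thus $(\theta,w)$ stays bounded in $X_n\times V_n$ on bounded time intervals, and the solution is global. From now on we give it the index $n$.

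## 4. The limit $n\to\infty$

We work on $[0,T]$ and pass to subsequences without relabelling. A diagonal choice over $T\in\mathbb N$ then gives one solution on $[0,\infty)$. We often use the following consequence of dominated convergence: multiplication by uniformly bounded factors that converge in measure preserves both weak and strong $L^2$ convergence.

### Step 1. The density equation

By (15)–(17), $w_n\rightharpoonup w$ in $L^2V$ and $\theta_n\rightharpoonup\theta$ in $L^2H^2$, and the limits satisfy (15)–(17). Since $d\le3$, the embedding $H^2\subset W^{1,4}$ is compact and $W^{1,4}\subset L^\infty$. The Aubin–Lions lemma gives
$$\theta_n\to\theta\quad\text{in }C([0,T];L^2)\cap L^2W^{1,4}.$$
We may therefore assume that $\theta_n(t)\to\theta(t)$ uniformly on $\Omega$ for almost every $t$. Hence $\chi_n\to\chi:=\chi(\theta)$ almost everywhere. With $\rho=\beta(\theta)$, we also have

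$$
\rho_n\to\rho\ \text{ in }C([0,T];L^2),\qquad \partial_t\rho_n\rightharpoonup\partial_t\rho\ \text{ in }L^{4/3}L^2,\qquad \nabla\varphi_n\to\nabla\varphi\ \text{ in }L^2L^2. \tag{18}
$$

Test (10) with a fixed trigonometric polynomial times a smooth function of $t$. In $L^2L^2$, $\nabla\theta_n$ converges strongly, while $\Delta\theta_n$ and $w_n$ converge weakly. So every term converges, and

$$
\partial_t\theta=2\kappa\mu'\Delta\theta+\chi q\quad\text{in }L^{4/3}L^2,\qquad \theta(0)=\Theta(\rho^0). \tag{19}
$$

### Step 2. The switch is on

Let $h(s)=\operatorname{sgn}(s)(|s|-L)_+$. Then $h(\theta(0))=0$. We test (19) with $h(\theta)$, which is legitimate because $\theta\in W^{1,4/3}(0,T;L^2)$.

The transport term vanishes, because $\operatorname{div}w=0$ and $\chi$ does not depend on $x$. The extension of $\mu$ is affine, so $\mu'(\beta(s))$ is constant for $s\ge L$ and for $s\le-L$. Therefore
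$$\frac d{dt}\frac12\|h(\theta)\|^2=-\kappa\int_{\{|\theta|>L\}}\Big(2\mu'-\frac{\chi\,h(\theta)}{\sqrt\rho}\Big)|\nabla\theta|^2 .$$
The bracket is positive if $\chi=0$ or $\theta<-L$. If $\chi>0$ and $\theta>L$, then $\theta\in J$ and
$$h(\theta)=\Theta(\rho)-\Theta(R)=2\mu'(R)\big(\sqrt\rho-\sqrt R\big)<2\mu'\sqrt\rho,$$
so the bracket is positive again. Hence $h(\theta)=0$, which means
$$|\theta|\le L,\qquad r\le\rho\le R,\qquad \chi=1 .$$
By (7), equation (19) is now the mass equation.

### Step 3. Strong convergence of the velocity

By (9), $\|S_n\|\le C(\|\nabla w_n\|+\|\Delta\theta_n\|)$. Fix $\zeta$ in a trigonometric basis of $H$. For large $n$, (11) gives
$$\Big|\frac d{dt}\int\rho_nw_n\cdot\zeta\Big|\le C_\zeta\big(\|\partial_t\theta_n\|\,\|w_n\|+\|u_n\|\,\|w_n\|_{H^1}+\|S_n\|\big).$$
The right side is bounded in $L^{4/3}(0,T)$. By Arzelà–Ascoli and a diagonal choice, $\int\rho_nw_n\cdot\zeta$ converges uniformly on $[0,T]$ to a continuous function $\Lambda_\zeta$, for every $\zeta$ in the basis.

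Fix $t$. By (18), every weak cluster point $z\in H$ of the bounded sequence $w_n(t)$ satisfies
$$\int\rho(t)z\cdot\zeta=\Lambda_\zeta(t)\quad\text{for all }\zeta\text{ in the basis}.$$
These equations determine $z$: two solutions satisfy $\int\rho(t)|z-z'|^2=0$. So, after changing $w$ on a null set of times, $w_n(t)\rightharpoonup w(t)$ for every $t$. In particular $w(0)=w^0$. The same uniqueness argument, applied to $w(t_k)$ with $t_k\to t$, shows that $w$ is weakly continuous.

The embedding $L^2\subset H^{-1}$ is compact, so dominated convergence gives $w_n\to w$ in $L^2H^{-1}$. Using $\|z\|^2\le\|z\|_{H^{-1}}\|z\|_{H^1}$ and (15), we get convergence in $L^2L^2$. With (15) and (18), it follows that

$$
w_n\to w\ \text{ in }L^4L^2,\qquad \rho_nu_n\to\rho u\ \text{ in }L^2L^2. \tag{20}
$$

### Step 4. The momentum equation and the entropy inequality

With $g=\varphi\circ\beta$, we have
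$$\sqrt{\chi_n}\,\nabla^2\varphi_n=\sqrt{\chi_n}\,\big(g'(\theta_n)\nabla^2\theta_n+g''(\theta_n)\nabla\theta_n\otimes\nabla\theta_n\big).$$
This sequence is bounded in $L^2L^2$ by (9). It tends to $\nabla^2\varphi$ in distributions by Steps 1 and 2. Hence, in $L^2L^2$,

$$
\sqrt{\chi_n}\,Du_n\rightharpoonup Du,\qquad S_n\rightharpoonup2\mu\big((1-\kappa)Du+\kappa Aw\big). \tag{21}
$$

Take $\zeta\in C^1([0,T];V_k)$ with $\zeta(T)=0$ in (11), for $n\ge k$, and integrate the left side by parts in time. Every term converges, by (18), (20) and (21). For almost every $t$ we have $\rho u\in H^1$, so the mass equation gives
$$\int\partial_t\rho\,w\cdot\zeta=\int\rho u\cdot\nabla(w\cdot\zeta)=\int\big[\rho(u\cdot\nabla\zeta)\cdot w+\rho(u\cdot\nabla w)\cdot\zeta\big].$$
In the limit, the first term on the right of (11) therefore contributes $\iint\rho(u\cdot\nabla\zeta)\cdot w$. This proves (4) for such $\zeta$. For a general smooth divergence-free $\zeta$, use $P_k\zeta$ and let $k\to\infty$.

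Next, integrate (14) over $(0,t)$ and drop the term containing $1-\chi_n$:
$$E_n(t)+\int_0^t\!\!\int\big(2\kappa\mu_n|Aw_n|^2+2(1-\kappa)\chi_nB_n(Du_n,Du_n)\big)\le E_n(0).$$
The initial values converge strongly in $H^1\times L^2$, and $\rho|\nabla\varphi|^2=|\nabla\theta|^2$ in the limit. So $E_n(0)\to E(0)$.

For every $t$, the sequences $\sqrt{\rho_n(t)}\,w_n(t)$ and $\nabla\theta_n(t)$ converge weakly in $L^2$. By (3) and (21), the dissipation is also a sum of squared $L^2$ norms of weakly convergent sequences. Weak lower semicontinuity gives (c).

### Step 5. The remaining assertions

Multiplying the mass equation by $\mu'$ gives
$$\partial_t\mu+\operatorname{div}(\mu u)+(\rho\mu'-\mu)\operatorname{div}u=0 .$$
Test this with $\operatorname{div}\zeta$. Since $\nabla\mu=\rho\nabla\varphi$ and
$$-\int\mu u\cdot\nabla\operatorname{div}\zeta=\int\big[\nabla\mu\cdot(u\cdot\nabla\zeta)+\mu(\nabla u)^t:\nabla\zeta\big],$$
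we obtain (5).

The mass equation can also be written as $\partial_t\rho+w\cdot\nabla\rho=2\kappa\Delta\mu$. Testing it with $\rho$ gives $4\kappa\iint\mu'|\nabla\rho|^2\le\|\rho^0\|^2$. Together with (15), this is the first line of (d). The second line follows from (9), (15) and (16), and it completes the proof of (a).

The third line of (d) follows from the first two, because $\partial_t\mu=2\kappa\mu'\Delta\mu-w\cdot\nabla\mu$ gives
$$\|\partial_t\mu\|_{L^2L^{3/2}}\le C\kappa\|\Delta\mu\|_{L^2L^2}+\|w\|_{L^2L^6}\|\nabla\mu\|_{L^\infty L^2}.$$

Finally, suppose $\mu'\in H^1(r,R)$. On $[-L,L]$, the map $\beta$ is a $C^1$ diffeomorphism and $\beta'=\sqrt\beta/\mu'(\beta)$, so $\beta\in H^2(-L,L)$. Lemma 1 gives $\|\nabla^2\rho\|\le C\|\Delta\theta\|$, and (16) gives (e). The theorem is proved. ∎

## 5. Comparison with the statement in [BGZ]

This section is not used in the proof. We refer to the arXiv text of [BGZ].

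**The notion of solution.** By (3), part (c) is the $\kappa$-entropy inequality of their Definition 1. The supremum in time printed there must be read as applying to the sum of the entropy and the dissipation up to that time; otherwise the dissipation would have to vanish. Part (b) gives their three weak equations. In the third, two coefficients are printed as $\kappa$. Substituting $u=w-2\kappa\nabla\varphi$ in (5), or in their own strong form of that equation, shows that both should be $2\kappa$.

**The uniform estimates.** Their hypothesis on the data says that $M_0$ is bounded uniformly in $\kappa$. Since $(1-\kappa)M_1\le M_0$, part (d) gives uniform bounds for
$$\sqrt\kappa\,\|\rho\|_{L^2H^1},\quad \|w\|_{L^\infty H},\quad \|w\|_{L^2V},\quad \sqrt{\kappa(1-\kappa)}\,\|\rho\|_{L^\infty H^1},\quad \sqrt{1-\kappa}\,\|Du\|_{L^2L^2}.$$
It also bounds $\kappa\sqrt{1-\kappa}\,\|f\|_{L^2H^2}$ for $f=\mu(\rho)$ and $f=\varphi(\rho)$, and (e) does so for $f=\rho$. These are their first two estimates, where $\|w\|_{L^2V}$ carries an extra factor $\sqrt\kappa$.

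If $\kappa\rho^0$ is also bounded in $H^1$, then $M_1=M_0+\kappa^2\|\nabla\rho^0\|^2$ is bounded. Part (d) then bounds
$$\sqrt\kappa\,\|\partial_t\mu\|_{L^2L^{3/2}},\qquad \sqrt\kappa\,\|\mu\|_{L^\infty H^1},\qquad \kappa\|\mu\|_{L^2H^2},\qquad \|\nabla u\|_{L^2L^2}.$$
Their remaining estimates bound the same four norms with the smaller weights $\kappa^{3/2}$, $\kappa$, $\kappa^{3/2}$ and $\sqrt\kappa$.

**Part (e) fails for general $C^1$ viscosities.** Their definition requires $\rho\in L^2H^2$, and its entropy inequality forces $\varphi(\rho)\in L^2H^2$. These two requirements can be incompatible.

Take $[r,R]=[1,2]$ and $\mu(s)=s+\varepsilon\int_1^sW$, where $W$ is continuous and nowhere differentiable. Condition (2) holds for small $\varepsilon>0$. Suppose that $\rho(t)$ and $\varphi(\rho(t))$ both lie in $H^2$. On almost every line parallel to a coordinate axis, the restriction $f$ of $\rho(t)$ satisfies $f,\varphi(f)\in H^2(\mathbb T)\subset C^1(\mathbb T)$.

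If $f$ is not constant, then $f'\ne0$ on some interval. There $f$ is a $C^1$ diffeomorphism, and
$$\mu'(f)=f\,(\varphi(f))'/f'$$
is differentiable almost everywhere. So $\mu'$ is differentiable at some point, a contradiction.

Thus $\rho(t)$ is constant in $x$ for almost every $t$. Testing the weak mass equation with functions of zero spatial mean then shows that $\rho^0$ is constant. For this $\mu$ and any nonconstant $\rho^0$, no solution satisfying the entropy inequality has $\rho\in L^2H^2$. For $\mu\in C^1$, the correct regularity statement is therefore the one in (a).
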